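# Debt with a Random Limit: Robust Contracting in Long Relationships

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal hires an agent with limited liability to search or produce over many periods. She knows some of his actions, while others may arrive at any time, and she maximizes her worst-case payoff. I show that capped debt with a randomly drawn deadline or credit limit guarantees her all but a fraction $O(H^{-1/3})$ of the known first-best surplus, where $H$ is the effective horizon. This rate is optimal among all dynamic mechanisms, including those with communication and randomization. Every deterministic contract loses a constant fraction.

## 1 Introduction

Innovation takes time, and new ideas keep arriving while the work goes on. An investor may understand the plan she is financing, but she cannot list the detours that her agent will discover. Each detour may look attractive to him while it postpones the work she is counting on. How much of the value of the known plan can she secure, and with which contract?

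The robust contracting literature offers two answers. When the agent acts once, Carroll (2015) shows that equity is optimal, and the principal gives up a constant part of the surplus. When he searches as in Weitzman (1979), Durandard, Vaidya, and Xu (2025; henceforth DVX) show that debt secures the entire surplus of a known project. The second answer depends on delay being harmless, since the agent can exhaust his unknown projects and then return to the known one. Once time is costly, unknown projects can displace the known one, and the guarantee of pure debt falls to zero.

I study two environments in which time is costly. One is the search problem of DVX with discounting. The other is Carroll's problem, repeated with a long-lived agent. In both, unknown actions may depend arbitrarily on the agent's private history.

The central finding is that debt with a *random limit* secures nearly the full known surplus. In search, the contract is a capped earnout with a random expiry date. In repeated production, it is a loan with a fixed coupon and a random credit limit. The limit is announced at the outset. For any given limit, some technology tempts the agent to gamble until he defaults. But if he often defaults under one limit, a slightly larger limit is valuable to him, because he can use the extra room to fall back on the known action. His payoff is capped, so this can be true of only a few limits. Whatever the technology, most limits work.

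Theorem 1 determines the order of the optimal guarantee. These lotteries lose a fraction of order $H^{-1/3}$ of the surplus, and no mechanism improves on that order. The theorem also shows that deterministic contracts lose a constant fraction however long the relationship lasts. Thus the cost of robustness in the static theory vanishes in long relationships, provided the principal can randomize.

Section 4 extends the guarantee to several known projects and to privately observed states. Section 5 relates the contracts to practice.

**Related Literature.** The closest paper is DVX. I take from it the search model, the debt level pegged to the Weitzman index, and the idea that the agent can fall back on the known project.

Kambhampati (2023) shows that randomization helps in Carroll's static model. Peng and Tang (2024) and Kambhampati, Peng, Tang, Toikka, and Vohra (2025) find the optimal lottery, which is over linear contracts and falls short of the first best. They integrate the agent's envelope condition over equity shares. My argument borrows that idea, but sums his gains over limits. It also resembles the shifting technique of Hochbaum and Maass (1985).

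Among dynamic robust models, Chassang (2013) approximates the performance of a benchmark linear contract under limited liability. Liu (2022) shows that linear contracts are optimal against a sequence of short-lived agents. My benchmark is the first best, which linear contracts do not approach. Radner (1985) obtains approximate efficiency in repeated moral hazard when the agent's actions are known, and Theorem 1 is a robust counterpart of that result.

The contract forms have Bayesian precedents. Credit lines appear in DeMarzo and Sannikov (2006) and DeMarzo and Fishman (2007), and stochastic deadlines in Green and Taylor (2016). The danger of hidden gambles is studied by Foster and Young (2010) and Barron, Georgiadis, and Swinkels (2020).

## 2 Model

A principal ("she") and an agent ("he") interact in periods $t=1,\dots,T$. Both are risk neutral and discount at $\delta\in(0,1]$. In each period the agent takes a hidden action. It generates a private cost $c_t\ge0$, a public output $y_t\ge 0$, and a private signal. If $w\geq 0$ is the present value of his wages, the payoffs are
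$$\sum_t\delta^{t-1}y_t-w\quad\text{for the principal},\qquad w-\sum_t\delta^{t-1}c_t\quad\text{for the agent}.$$

A *technology* $\mathcal A$ specifies a finite set of actions after each private history of actions and results. Distributions have finite support, so optimal strategies exist. The agent knows the technology, and he can always do nothing at no cost. The principal knows only that the technology contains certain actions. I write $\mathcal A_0$ for the technology that contains no others.

**Search.** In each period the agent takes one step of search and may then present any prize he has found. He can present only once, and output is the prize presented.

There is one known project $a_0=(F_0,c_0)$ with $c_0>0$, whose prize $y_0\sim F_0$ is drawn at the outset. Until the agent finds $y_0$, nothing that happens depends on its value, and he can find it in one step at cost $c_0$. Other steps are unrestricted. They may yield prizes, open further options, or reveal $y_0$ more cheaply. I assume $\delta<1$ and $T\ge H$, where
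$$H:=1/(1-\delta).$$

**Production.** There is a finite set of known actions $(F,c)$. After every private history, each of them is available, has output distribution $F$, and has expected cost $c$. Every known action other than doing nothing has positive cost. Other actions are unrestricted. Let $a_0=(F_0,c_0)$ be a known action that maximizes $\mathbb E_F[y]-c$, and let
$$H:=\sum_{t=1}^T\delta^{t-1}.$$

In both environments, assume $s_0:=\mathbb E_{F_0}[y]-c_0>0$. Let $\bar y$ be the largest prize or output of a known action, and let $b$ be the smallest positive known cost. The *known surplus* is $S_0:=s_0\bar N$, where $\bar N=1$ in search and $\bar N=H$ in production. It is the first-best surplus under $\mathcal A_0$.

A *contract* is a function $w(y_1,\dots,y_T)\ge0$. A *lottery* draws one of finitely many contracts and announces it before period 1. More generally, a *mechanism* $M$ lets the parties exchange finitely many messages, from finite sets, before each period and at the end. The principal commits to draw her messages with probabilities that depend on the public history, and the wage depends on all messages and outputs. Mechanisms include menus, progress reports, and surprise deadlines.

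The timing is as follows.

1. The principal commits to a mechanism.
2. A technology is selected. It may depend on the mechanism, but not on the messages that will be realized.
3. The agent plays optimally, breaking ties in the principal's favor.

Let $V_P(M\mid\mathcal A)$ be the principal's expected payoff. The *guarantee* of $M$ is $V_P(M):=\inf_{\mathcal A}V_P(M\mid\mathcal A)$.

## 3 Optimal Contracts

### 3.1 Debt with a Random Limit

The principal's payoff is the surplus less the agent's payoff. This gives the benchmark used by DVX.

**Observation 1.** *Let $K_0\ge0$ be the agent's payoff under $M$ and $\mathcal A_0$. Then $V_P(M)\le V_P(M\mid \mathcal A_0)\le S_0-K_0$.*

Consider search first. The **earnout** $w_L$, with debt level $d$ and deadline $L$, pays
$$\delta^{t-1}\min\{\bar y,\,[y-d]^+\}$$
if prize $y$ is presented in a period $t\le L$, and nothing otherwise. Set $\varepsilon=s_0H^{-1/3}$ and choose $d\ge 0$ so that
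$$\mathbb E[y_0-d]^+=c_0+\varepsilon .$$
Thus $d$ is slightly below the Weitzman index of $a_0$, and $\mathbb E\min\{y_0,d\}=s_0-\varepsilon$.

**Proposition 1.** *In search, drawing $L$ uniformly from $\{1,\dots,n\}$, with $n=\lfloor H^{2/3}\rfloor$, guarantees at least $s_0-2(s_0+\bar y)H^{-1/3}$.*

*Proof.* Fix a technology, and let $U_L\in[0,\bar y]$ be the agent's payoff under $w_L$. Choose an optimal strategy with two properties. It presents no prize $y\le d$ before period $L$, and in period $L$ it presents the best prize found, if none has been presented yet. Such a strategy exists because imposing these properties neither lowers the wage nor adds cost.

Say that the agent *misses* if, by the end of period $L$, he has found neither $y_0$ nor a prize above $d$. This event is independent of $y_0$. Call its probability $p_L$. If he does not miss, he presents by period $L$ either a prize above $d$ or a prize in $[y_0,d]$. The principal then keeps at least $\min\{y_0,d\}$, and her payoff is never negative. Hence
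$$V_P(w_L\mid\mathcal A)\ge\delta^L(s_0-\varepsilon)(1-p_L).\tag{1}$$

Now suppose the deadline is $L+1\le n+1\le T$. The agent can follow the same strategy, except that after a miss he presents nothing in period $L$, inspects $a_0$ in period $L+1$, and presents $y_0$. A miss earned him no wage before and now earns him $\delta^L\varepsilon$ net of cost. Therefore
$$U_{L+1}\ge U_L+\delta^L\varepsilon\,p_L.\tag{2}$$
Summing gives $\sum_{L=1}^n\delta^Lp_L\le\bar y/\varepsilon$. Average (1) over $L$ and use $\delta^L\ge1-n/H$. The principal's payoff is at least
$$s_0-\varepsilon-\frac{s_0n}{H}-\frac{s_0\bar y}{\varepsilon n}\ \ge\ s_0-2(s_0+\bar y)H^{-1/3}.\qquad\blacksquare$$

The three losses are the agent's rent, the delay that a late deadline permits, and the chance that he misses the deadline. Balancing them produces the exponent $1/3$.

In production, a credit limit takes the place of the deadline. The **credit line** with coupon $d$, limit $\ell$, and cap $\bar w$ tracks the account
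$$X_t=\ell+\sum_{u\le t}\delta^{u-1}(y_u-d).$$
The agent *defaults* in the first period in which $X_t<0$, and he is then paid nothing. If he never defaults, he is paid $\min\{X_T,\bar w\}$. Set
$$\varepsilon=s_0H^{-1/3},\qquad d=s_0-\varepsilon,\qquad \Delta=s_0+\bar y^2/c_0,\qquad \bar w=\Delta+\bar yH .$$

**Proposition 2.** *In production, drawing $\ell$ uniformly from $\{0,\Delta,\dots,(n-1)\Delta\}$, with $n=\lceil H^{2/3}\rceil$, guarantees at least $s_0H-7\Delta H^{2/3}$.*

*Proof.* See Appendix A.1.

The principal collects the coupon until default, so her main risk is an early default. An agent with one more step $\Delta$ of credit could recover from that default by taking $a_0$ from then on. His gain would be proportional to the time remaining, and so is her loss. The cap therefore bounds her losses from default, summed over all limits.

### 3.2 Characterization of the Optimal Guarantee

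These lotteries ignore everything the agent might report. One could hope to do better by letting him request extensions, or by surprising him with a deadline. The main theorem shows that no such device improves the rate.

**Theorem 1.** *Let $\beta=b/(s_0+b)$. The following hold in both environments, for every $T$ and $\delta$ allowed in Section 2.*

*(a) Capped debt with a random limit guarantees at least*
$$S_0\Big(1-\frac{7\Delta}{s_0}H^{-1/3}\Big).$$

*(b) Every mechanism $M$ satisfies*
$$V_P(M)\le S_0\Big(1-\frac{\beta}{192}H^{-1/3}\Big).$$

*(c) Every deterministic contract $w$ satisfies*
$$V_P(w)\le S_0\Big(1-\frac{\beta}{4}\Big).$$

*Proof.* Part (a) follows from Propositions 1 and 2, since $s_0,\bar y\le\Delta$. For the rest, see Appendix A.2. $\blacksquare$

The optimal loss is thus of order $(1-\delta)^{1/3}$ in search. In undiscounted production, it is of order $T^{2/3}$ out of a surplus of $s_0T$.

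Part (c) holds because a deterministic contract reveals where it is vulnerable. A contract that leaves little rent can impose only a small total penalty for delay. Unknown projects with a small total chance of success can offset this penalty period by period, and the agent then postpones the known action until it is too late.

Part (b) needs a single technology that works against every mechanism. The agent starts with a *slow lead*, which has a small chance of success in each period and which he pursues instead of working. When he gives it up, he occasionally finds a short-lived *fast lead*. The principal would like to wait for an agent with a fast lead. But an agent with a slow lead can claim to have a fast one, so she cannot grant extensions without paying rent. She must then tolerate a long delay, pay the rent, or lose much of the output of agents with fast leads.

**Why not linear contracts?** In production, add a free action with sure output $s_0/2$ to every period, and let the agent's share be $\alpha$. In a period in which he takes no costly action, the principal receives at most $s_0/2$. If he takes one, then $\alpha\ge b/\bar y$. His payoff in that period is at least $\alpha s_0/2$, so hers is at most $s_0(1-b/2\bar y)$. The same technology works for every $\alpha$. Hence every lottery over linear contracts loses at least the fraction $b/2\bar y$ of the surplus.

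**Why not pure debt?** In search, fix any lottery over uncapped debt contracts, with or without deadlines. In each period, add a project that costs $\xi$ and yields a prize $Y$ with probability $\xi$, and nothing otherwise. For large $Y$, the agent maximizes the discounted probability of presenting $Y$ on time. He therefore tries these projects until he succeeds or can no longer be paid. If he never succeeds, he never inspects $a_0$. The principal receives at most $T\xi$ times the largest debt level, and $\xi$ is arbitrary. So the guarantee is zero.

### 3.3 Discussion of Assumptions

**Randomization.** The agent sees the limit before he acts. What matters is that his opportunities are not tailored to its realization, which is the standard timing for randomized robust contracts. If they could be tailored, part (c) would apply to each contract in the lottery.

**Robustness.** The rate does not depend on the max-min criterion. For any prior over technologies, some contract in the support of the lottery attains the bound in (a) in expectation. Conversely, the proof of (b) uses two fixed technologies. A Bayesian principal with a suitable prior over these two suffers the loss in (b).

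**Scope.** The constants in (a) and (b) do not match, and I do not identify an exactly optimal mechanism for finite $H$. Part (c) concerns contracts without messages. In search, the proofs of (b) and (c) use unknown steps that make $a_0$ free to inspect.

## 4 Extensions

### 4.1 Multiple Known Projects

With several known projects, DVX obtain necessary conditions for optimality and solve the case of resampling. In a long relationship, Theorem 1 covers any number of known projects.

To see this, let each period of production be a complete Weitzman problem with a fresh set of costly known projects. An action is then a search strategy, summarized by its prize distribution and expected cost, and $s_0$ is the value of Weitzman's rule. The credit line secures this value per period, up to $O(H^{-1/3})$. Unknown projects may even be correlated with the known projects of the same period, because the agent can ignore them.

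The earnout extends to a single search with resampling. Suppose the principal knows finitely many costly projects, each of which yields a fresh independent draw whenever it is inspected. Let $r^*>0$ be their highest Weitzman index, attained by $a_0$, and let $p=\Pr(y_0>r^*)>0$. The surplus from the known projects is at most $r^*$.

**Proposition 3.** *With resampling, the lottery of Proposition 1 with debt level $d=r^*(1-H^{-1/3})$ guarantees at least $r^*-2(r^*+\bar y/p)H^{-1/3}$.*

*Proof.* See Appendix A.3.

### 4.2 Privately Observed States

The known actions need not be the same in every period. In production with $\delta=1$, suppose they form a finite Markov decision process whose state only the agent observes. Unknown actions may move the state arbitrarily. Suppose some stationary policy has long-run average cost $c_0>0$ and long-run average surplus $s_0>0$ from every initial state.

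**Proposition 4.** *There is a step size $\Delta$, independent of $T$, for which the lottery of Proposition 2 guarantees $s_0T-O(T^{2/3})$.*

*Proof.* See Appendix A.4.

If the policy is average-optimal from every state, the first best is $s_0T+O(1)$. Persistent private information then does not prevent the principal from approaching it.

## 5 Random Limits in Practice

**Earnouts.** A typical earnout has a threshold, a cap, and a finite term (Cain, Denis, and Denis, 2011). DVX explain the threshold by search incentives and the cap by risk aversion. Here all three features arise with a risk-neutral agent. The threshold discourages him from settling for a poor prize, the term stops him from stalling, and the cap limits what he can gain from long shots.

**Credit lines.** The production contract needs no knowledge of the agent's alternatives. Its terms depend only on $s_0$, $c_0$, $\bar y$, and the horizon. The lender also need not run a literal lottery. It is enough that limits vary across borrowers for reasons unrelated to their opportunities.

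## A Proofs Omitted from Main Text

### A.1 Proof of Proposition 2

Fix a technology. For $j=0,\dots,n$, fix an optimal strategy under the limit $j\Delta$, and let $U_j\in[0,\bar w]$ be its value. Under that strategy, let $R_j=\sum_{u=\tau+1}^T\delta^{u-1}$ if default occurs in period $\tau$, and let $R_j=0$ if there is no default.

**Step 1: The principal's payoff.** Without default, the wage is at most $X_T$, so she receives at least $dH-j\Delta$. With default in period $\tau$, she pays nothing and $X_{\tau-1}\ge0$. In both cases her payoff is at least
$$d(H-R_j)-d-j\Delta.\tag{3}$$

**Step 2: The value of more credit.** I claim that
$$U_{j+1}\ge U_j+\tfrac{\varepsilon}{2}\,\mathbb E[R_j].\tag{4}$$
Under the limit $(j+1)\Delta$, let the agent follow the strategy for $j\Delta$ until it would default. If that never happens, his wage is weakly higher than before. Suppose it happens in period $\tau$. His old continuation payoff was at most zero. The account falls by at most $s_0$ in one period, so his new account satisfies $\bar y^2/c_0\le X_\tau<\Delta$.

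Let him now take $a_0$ until he defaults or the horizon ends, and do nothing afterwards. Put $\gamma=2c_0/\bar y^2$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, every $g\in[0,\gamma]$ satisfies
$$\mathbb E_{F_0}\big[e^{-g(y-d)}\big]\le\exp\big(-g(c_0+\varepsilon)+g^2\bar y^2/2\big)\le1 .$$
Thus $e^{-\gamma X_t}$ is a supermartingale while he takes $a_0$. By the maximal inequality, he defaults with probability at most $e^{-2}<1/2$.

Let $D$ be the discounted number of periods in which he takes $a_0$ after $\tau$. Conditional on the history at $\tau$, we have $\mathbb E[D]\ge R_j/2$. The account stays below $\bar w$, so his wage is at least the value of the account when he stops. By optional stopping, this value has mean $X_\tau+(c_0+\varepsilon)\mathbb E[D]$. His expected cost is $c_0\mathbb E[D]$. His continuation payoff is therefore at least $\varepsilon R_j/2$, which proves (4).

**Step 3: Averaging.** Summing (4) gives $\sum_{j<n}\mathbb E[R_j]\le2\bar w/\varepsilon$. By (3), the principal's expected payoff falls short of $s_0H$ by at most
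$$\varepsilon H+s_0+(n-1)\Delta+\frac{2s_0\bar w}{\varepsilon n}\le(2s_0+3\Delta+2\bar y)H^{2/3}\le7\Delta H^{2/3}.\qquad\blacksquare$$

### A.2 Proof of Theorem 1(b) and (c)

The argument covers both environments. Say that the agent *works* when he takes a costly known action, which in search means inspecting $a_0$. He is *ordinary* if he has only the known actions. He is *lucky* if he has only the known actions, but work costs him $b$ less.

A *lead* is an option that the agent may pursue for a period. With some probability it succeeds: he becomes lucky at once and then chooses that period's action. Otherwise he pays nothing and produces nothing.

In a *lead technology*, the agent starts with a lead and may pursue leads in consecutive periods. Unless he has become lucky, he becomes ordinary for good when he first takes a known action, including doing nothing. Along every path, the success probabilities sum to at most
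$$\kappa:=\frac{s_0}{2(s_0+b)}.$$
A plan that responds to private news within a period is itself an action, so lead technologies are admissible.

Fix a mechanism, a lead technology, and a pure optimal strategy. Let $h$ be a public history with no output so far, taken just before the agent acts or at the end of the game. Let $K(h)\ge0$ and $G(h)\ge0$ be the optimal continuation payoffs, in present value, of an ordinary and a lucky agent who has not yet worked.

The *unlucky play* is the random play obtained by making every pursuit fail. All expectations below refer to it. On the unlucky play, define:

- $\tau$, the period of the first known action, with $\tau=T+1$ if there is none;
- $N$, the discounted number of periods of work, and $Z=\bar N-N\ge0$;
- $h_t$ and $\mathcal F_t$, the public history and the agent's information when he acts in period $t$.

Three facts follow from imitation.

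**(F1)** For stopping times $\sigma\le\sigma'\le\tau$, we have $K(h_\sigma)\ge\mathbb E[K(h_{\sigma'})\mid\mathcal F_\sigma]$ and $K_0\ge\mathbb E[K(h_\sigma)]$. An ordinary agent can reproduce the unlucky play by sending the same messages and doing nothing.

**(F2)** $G(h_\tau)\ge K(h_\tau)+b\,\mathbb E[N\mid\mathcal F_\tau]$. From $\tau$ on, the strategy is optimal for an ordinary agent, and a lucky agent can copy it at lower cost.

**(F3)** $G(h_t)\ge b\,\mathbb E[N\mid\mathcal F_t]$ for $t\le\tau$. A lucky agent can reproduce the unlucky play until $\tau$ and then obtain the payoff in (F2).

**Lemma 1.** *Under a lead technology, the principal's expected payoff is at most $S_0-\frac{s_0}{2}\mathbb E[Z]$.*

*Proof.* Actual play coincides with the unlucky play until the first success. For $t<\tau$, let $\pi_t$ be the probability, given the unlucky play, that the first success occurs in period $t$. It is $\mathcal F_t$-measurable, and $\pi:=\sum_{t<\tau}\pi_t\le\kappa$.

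After a success in period $t$, the expected surplus is at most $(s_0+b)\bar N$ and the agent receives $G(h_t)$. By (F3), the principal receives at most $S_0+b\,\mathbb E[Z\mid\mathcal F_t]$.

If there is no success, the expected surplus is at most $s_0\mathbb E[N\mid\mathcal F_\tau]$ and the agent receives $K(h_\tau)\ge0$. She then receives at most $S_0-s_0\mathbb E[Z\mid\mathcal F_\tau]$.

By iterated expectations, her payoff is at most
$$S_0+\mathbb E\big[Z\,(b\pi-s_0(1-\pi))\big]\le S_0-\tfrac{s_0}{2}\mathbb E[Z].\qquad\blacksquare$$

Let $\Lambda=S_0-V_P(M)$. Observation 1 and Lemma 1 give
$$\Lambda\ge K_0\qquad\text{and}\qquad\Lambda\ge\tfrac{s_0}{2}\mathbb E[Z].\tag{5}$$
Note also that $s_0/(2\kappa b)=1/\beta$ and $\beta<1$.

**Proof of (c).** Under a deterministic contract, there is one history $h_t$ with no output for each $t$. Write $K_t=K(h_t)$. Then $K_0=K_1\ge\dots\ge K_{T+1}\ge0$. Fix $\xi>0$, and give the agent a lead that succeeds in period $t$ with probability
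$$p_t=\kappa\,\frac{K_t-K_{t+1}+\xi}{K_0+T\xi}.$$
These probabilities sum to at most $\kappa$, and $\tau$ is deterministic.

If $\tau=T+1$, then $N=0$. Otherwise the agent could have pursued the lead once more. By (F2),
$$K_\tau\ge p_\tau G(h_\tau)+(1-p_\tau)K_{\tau+1}\ge p_\tau b\,\mathbb E[N]+K_{\tau+1}.$$
In both cases $\mathbb E[N]\le(K_0+T\xi)/(\kappa b)$. Substitute this into (5) and let $\xi\to0$ to obtain $\Lambda\ge S_0/2-\Lambda/\beta$. Hence $\Lambda\ge\beta S_0/4$. $\blacksquare$

**Proof of (b).** Let $m=\lfloor H^{1/3}\rfloor\ge H^{1/3}/2$, and set
$$\lambda=\frac{\kappa}{2m^2},\qquad q=\frac{\kappa}{2m},\qquad\rho=\frac1{2m}.$$
Then $\lambda/q=2\rho$ and $q=\rho\kappa$.

The agent starts with a slow lead. It has success probability $\lambda$ and expires after period $m^2\le T$, leaving him ordinary. In any period up to $m^2$, he may drop it before acting, and he must drop it to take a known action. On dropping it, he privately finds a fast lead with probability $\rho$, and is ordinary otherwise. The fast lead has success probability $q$ and can be pursued for up to $m$ consecutive periods, starting with the current one. Since $\lambda m^2+qm=\kappa$, this is a lead technology. It does not depend on the mechanism.

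Let $k=\lceil m^2/2\rceil$. Call the unlucky play *early* if the slow lead is dropped in some period $e\le k$, and *late* otherwise.

**Step 1: Late plays.** On a late play, the agent does not work in the first $k$ periods. In both environments this implies $Z\ge(\bar N/H)\sum_{u\le k}\delta^{u-1}$. The sum is at least $k/2$, because $\delta^{u-1}\ge1-(u-1)(1-\delta)$ and $(1-\delta)k\le(1-\delta)H\le1$. Thus
$$Z\ge\frac{\bar Nm^2}{4H}\ge\frac{\bar N}{16}H^{-1/3}.\tag{6}$$

**Step 2: A fast lead cannot be worth much.** Fix a history $h_e$ at which the agent drops the slow lead early. Let $\mathbb E'$ condition on this history and on his finding the fast lead. Let $I=\tau-e\le m$ be the number of periods for which he pursues it. His continuation payoff with the fast lead is
$$J=\mathbb E'\Big[\sum_{i=0}^{I-1}q(1-q)^iG(h_{e+i})+(1-q)^IK(h_\tau)\Big].\tag{7}$$

He could instead keep the slow lead and behave as if he had found the fast one. This is feasible because $e+m-1\le m^2$. It yields at least the expression in (7) with $\lambda$ in place of $q$. All terms are nonnegative and $\lambda\le q$, so the deviation yields at least $(\lambda/q)J=2\rho J$.

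Dropping the slow lead yields $(1-\rho)K(h_e)+\rho J$ and is optimal. Therefore
$$J\le K(h_e)/\rho.\tag{8}$$

**Step 3: An agent with a fast lead works little.** Applying (F3) to each term of the sum in (7) gives
$$J\ge b\,\mathbb E'\big[N\big(1-(1-q)^I\big)\big].$$
Since $1-(1-q)^m\ge qm/2=\kappa/4$, inequality (8) implies
$$\mathbb E'\big[N\,\mathbf 1_{\{I=m\}}\big]\le\frac{4K(h_e)}{\rho\kappa b}.$$

If $I<m$, the agent could have pursued the fast lead again in period $\tau$. So $K(h_\tau)\ge qG(h_\tau)\ge qb\,\mathbb E[N\mid\mathcal F_\tau]$. By (F1) and $q=\rho\kappa$,
$$\mathbb E'\big[N\,\mathbf 1_{\{I<m\}}\big]\le\frac{K(h_e)}{\rho\kappa b}.$$

The fast lead is found with probability $\rho$, and $Z\ge0$ always. Conditional on an early drop at $h_e$, the mean of $Z$ is therefore at least
$$\rho\big(\bar N-\mathbb E'[N]\big)\ge\rho\bar N-\frac{5K(h_e)}{\kappa b}.\tag{9}$$

**Step 4: Conclusion.** By (F1), $\mathbb E[K(h_e)\mathbf 1_{\text{early}}]\le K_0$. Combining (6) and (9), and using $\rho\ge H^{-1/3}/2$,
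$$\mathbb E[Z]\ge\frac{\bar N}{16}H^{-1/3}-\frac{5K_0}{\kappa b}.$$
Let $\Lambda_0$ and $\Lambda_1$ be the principal's shortfalls from $S_0$ under $\mathcal A_0$ and under this lead technology. Observation 1 gives $\Lambda_0\ge K_0$, and Lemma 1 then gives
$$\Lambda_1+\frac5\beta\,\Lambda_0\ge\frac{S_0}{32}H^{-1/3}.$$
The average of $\Lambda_0$ and $\Lambda_1$, with weights proportional to $5$ and $\beta$, is thus at least $\beta S_0H^{-1/3}/192$. Since $\Lambda\ge\max\{\Lambda_0,\Lambda_1\}$, part (b) follows. $\blacksquare$

### A.3 Proof of Proposition 3

Put $\varepsilon=r^*H^{-1/3}$. The index satisfies $\mathbb E[y_0-r^*]^+=c_0$, so $\mathbb E[y_0-d]^+\ge c_0+p\varepsilon$. Follow the proof of Proposition 1, but say that the agent misses if he finds no prize above $d$ by period $L$.

Inequality (1) becomes $V_P(w_L\mid\mathcal A)\ge\delta^Ld(1-p_L)$. A fresh draw from $a_0$ is always available, so (2) becomes $U_{L+1}\ge U_L+\delta^Lp\varepsilon\,p_L$. Averaging as before bounds the principal's payoff below by
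$$r^*-\varepsilon-\frac{r^*n}{H}-\frac{r^*\bar y}{p\varepsilon n}\ge r^*-2(r^*+\bar y/p)H^{-1/3}.\qquad\blacksquare$$

### A.4 Proof of Proposition 4

Only Step 2 of Appendix A.1 changes. The agent now falls back on the stationary policy.

Its average surplus is the same from every state. The Poisson equation for a finite Markov reward process (Puterman, 1994, Chapter 8) therefore has a solution $\phi$:
$$\mathbb E[\,y-c+\phi(x')\mid x\,]=s_0+\phi(x)\quad\text{for every state }x,$$
where $x'$ is the next state. Let $\Phi=\max\phi-\min\phi$.

Average output converges almost surely to $s_0+c_0$, so $\inf_t\sum_{u\le t}(y_u-s_0)$ is almost surely finite. Choose $z\ge\Phi$ such that this infimum is at least $-z$ with probability at least $1/2$ from every state. Set $\Delta=s_0+z$.

The fallback starts from $z\le X_\tau<\Delta$. It avoids default with probability at least $1/2$, and the cap does not bind. By optional stopping, its payoff is at least $X_\tau+\varepsilon\mathbb E[D]-\Phi\ge\varepsilon R_j/2$. Thus (4) holds, and Step 3 bounds the loss by $(2s_0+3\Delta+2\bar y)T^{2/3}$. $\blacksquare$

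## References

Barron, D., G. Georgiadis, and J. Swinkels (2020). Optimal contracts with a risk-taking agent. *Theoretical Economics* 15.

Cain, M., D. Denis, and D. Denis (2011). Earnouts: A study of financial contracting in acquisition agreements. *Journal of Accounting and Economics* 51.

Carroll, G. (2015). Robustness and linear contracts. *American Economic Review* 105.

Chassang, S. (2013). Calibrated incentive contracts. *Econometrica* 81.

DeMarzo, P., and M. Fishman (2007). Optimal long-term financial contracting. *Review of Financial Studies* 20.

DeMarzo, P., and Y. Sannikov (2006). Optimal security design and dynamic capital structure in a continuous-time agency model. *Journal of Finance* 61.

Durandard, T., U. Vaidya, and B. Xu (2025). Robust contracting for sequential search. arXiv:2504.17948.

Foster, D., and H. P. Young (2010). Gaming performance fees by portfolio managers. *Quarterly Journal of Economics* 125.

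Green, B., and C. Taylor (2016). Breakthroughs, deadlines, and self-reported progress: Contracting for multistage projects. *American Economic Review* 106.

Hochbaum, D., and W. Maass (1985). Approximation schemes for covering and packing problems in image processing and VLSI. *Journal of the ACM* 32.

Kambhampati, A. (2023). Randomization is optimal in the robust principal-agent problem. *Journal of Economic Theory* 207.

Kambhampati, A., B. Peng, Z. G. Tang, J. Toikka, and R. Vohra (2025). Randomization and the robustness of linear contracts. PIER Working Paper 25-004.

Liu, C. (2022, revised 2026). Robust contracts with exploration. arXiv:2212.00157.

Peng, B., and Z. G. Tang (2024). Optimal robust contract design. arXiv:2406.11528.

Puterman, M. (1994). *Markov Decision Processes*. Wiley.

Radner, R. (1985). Repeated principal-agent games with discounting. *Econometrica* 53.

Weitzman, M. (1979). Optimal search for the best alternative. *Econometrica* 47.
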